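\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pfrac}[2]{\frac{\partial #1}{\partial #2}}

\title[Convergence of Ricci flow on surfaces]{A sharp convergence criterion for normalized Ricci flow on surfaces of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the normalized Ricci flow on any surface with nonparabolic universal cover, assuming neither completeness nor a curvature bound. The flow converges uniformly to the hyperbolic metric if and only if the superlevel sets of the Green's function of the cover have initial area bounded independently of the pole. We also find the space-time region of convergence for every initial metric, the exact times at which the flow is quasi-isometric to its limit, and the leading term of the error. Spectral and integral curvature criteria follow.
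\end{abstract}

\maketitle

\section{Introduction}\label{S_Intro}

On a connected surface $M$ with a smooth metric $g_0$, consider the normalized Ricci flow
\begin{equation}\label{eqn_flow}
\pfrac{g}{t}=-(R+1)g,\qquad g(0)=g_0,
\end{equation}
whose fixed points are the metrics of scalar curvature $R=-1$. The theory for closed surfaces is due to Hamilton \cite{Ha} and Chow \cite{Chow}. Uniform convergence was proved for surfaces with cusp ends by Ji, Mazzeo and Sesum \cite{JMS}, for cusp and funnel ends by Albin, Aldana and Rochon \cite{AAR}, and for bounded conformal changes of the hyperbolic plane by Schn\"urer, Schulze and Simon \cite{SSS}. Our starting point is the theorem of Yin \cite{Yin} that the flow converges if $g_0$ is complete, is nonparabolic (has a positive Green's function), has bounded curvature, and satisfies $\int_M\abs{R_0+1}dV_0<\infty$.

We say that $(M,g_0)$ is of \emph{hyperbolic type} if its universal cover is nonparabolic, that is, conformal to the unit disk $\D$. Every nonparabolic surface is of this type. By uniformization, these are the surfaces that carry a complete conformal metric $h$ of scalar curvature $-1$. On such a surface (\ref{eqn_flow}) has a unique solution $g(t)=v(\cdot,t)h$, $0\le t<\infty$, that is complete for $t>0$ \cite{GT,Top}. Giesen and Topping \cite{GT} showed that $g(t)$ always converges to $h$ locally. If $g_0\le Ch$, they obtained uniform convergence, with rate $e^{-t}$ in $C^0$ and $e^{-(1-\eta)t}$ in $C^k$ for any $\eta>0$. On the disk, an estimate of Topping and Yin \cite{TY} gives uniform convergence when $(v_0-C)_+$ is integrable for some $C$, where $v_0=v(\cdot,0)$. Neither condition is necessary. We give one that is both necessary and sufficient.

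For $x\in M$, let $\pi_x:\D\to M$ be a conformal covering map with $\pi_x(0)=x$, so that $\pi_x^*h=8(1-|z|^2)^{-2}|dz|^2$. The disks $D_\rho=\set{|z|<\rho}$, $0<\rho<1$, are the superlevel sets of the Green's function of the cover with pole $0$. Put
\begin{equation*}
A(x,\rho)=\operatorname{Area}(D_\rho,\pi_x^*g_0),\qquad
m=\lim_{\rho\to0}\,\sup_{x\in M}A(x,\rho)\in[0,\infty].
\end{equation*}
The $D_\rho$ are hyperbolic balls. By a covering argument, $m<\infty$ if and only if $\sup_xA(x,\rho)$ is finite for one, and then for every, $\rho$.

Unless marked otherwise, $\triangle$, $\nabla$, $dV$, distances, balls and norms are those of $h$, and $P_t=e^{t\triangle}$ is its heat semigroup. We call conformal metrics quasi-isometric if their ratio lies between two positive constants. Here is our main theorem.

\begin{thm}\label{thm_main}
Let $(M,g_0)$ be any surface of hyperbolic type, possibly incomplete and with unbounded curvature.
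\begin{enumerate}
\item Let $x_i\in M$ and $t_i\to\infty$. Then $v(x_i,t_i)\to1$ if and only if $e^{-t_i}A(x_i,\rho)\to0$ for every $\rho\in(0,1)$.
\item For $t>0$, the metric $g(t)$ is quasi-isometric to $h$ if and only if
\begin{equation*}
4\pi(e^t-1)>m.
\end{equation*}
\item The flow converges to $h$ uniformly on $M$ if and only if $m<\infty$. In that case, for every $k\ge0$ and all large $t$,
\begin{equation*}
\norm{v-1}_{C^k}\le C_ke^{-t},\qquad
\norm{v-1-e^{-t}P_t(v_0-1)}_{C^k}\le C_k\,t^{-1/2}e^{-t}.
\end{equation*}
If $m=\infty$, then $\sup_MR(\cdot,t)\ge0$ for all $t$.
\end{enumerate}
\end{thm}

By (1), the convergence is uniform on a subset of $M$ exactly when each $A(\cdot,\rho)$ is bounded on it. For compact subsets this is the local convergence of \cite{GT}. Both rates in (3) are optimal (Remark \ref{rem_sharp}). Every value $m\in(0,\infty)$ occurs: on $\D$, let $v_0-1$ be a sum of bumps of mass $m$, supported in widely separated balls whose radii tend to zero. These metrics satisfy neither of the two earlier conditions.

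The criterion can be checked without knowing $h$ by means of the following corollary.

\begin{cor}\label{cor}
Let $(M,g_0)$ be any surface and let $\tilde\lambda$ be the bottom of the Dirichlet spectrum of its Riemannian universal cover. If $\tilde\lambda>0$, then the surface is of hyperbolic type and $m=0$. If $g_0$ is complete with bounded curvature, then $\tilde\lambda>0$ if and only if the flow exists for all time with bounded curvature and converges uniformly to a metric of scalar curvature $-1$.
\end{cor}

We next return to the integral hypothesis of \cite{Yin}, now without any pointwise curvature bound. Write $\iota(x)=\min\set{1,\operatorname{inj}_h(x)}$ and let $\lambda$ be the bottom of the spectrum of $(M,h)$.

\begin{thm}\label{thm_integral}
Let $(M,g_0)$ be nonparabolic.
\begin{enumerate}
\item Suppose $\int_M(R_0+\kappa)_+dV_0<\infty$ for some $\kappa>0$. Then
\begin{equation*}
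\sup\set{\abs{v(x,t)-1}:\ \iota(x)\ge e^{-t}}\to0\qquad(t\to\infty).
\end{equation*}
If also $\inf\iota>0$, then $m=0$. This is the case whenever the $g_0$-lengths of noncontractible loops have a positive lower bound.
\item Suppose $g_0$ is complete and $E=\int_M\abs{R_0+1}dV_0<\infty$. Then $\norm{v-1}_{L^1}\le Ee^{-t}$ for $t\ge0$. If also $\inf\iota>0$, then
\begin{equation*}
\norm{v-1}_{C^k}\le C_ke^{-(1+\lambda)t}\qquad(t\ge2,\ k\ge0).
\end{equation*}
\item If $\inf\iota=0$, the conformal class contains a complete metric with $-\frac32\le R_0<0$ and $\int_M\abs{R_0+1}dV_0<\infty$ for which $m=\infty$.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{Yin} has to be read as a statement about local convergence. It holds with uniform convergence throughout a conformal class exactly when $\inf\iota>0$. In particular, the bound $R+1\le Ce^{-t}$ asserted in its proof can fail, for instance on the punctured disk. That bound comes from a maximum principle for a quantity whose initial value need not be bounded.

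For the proofs we use the variables
\begin{equation*}
\tau=e^t-1,\qquad u=e^tv,\qquad w=e^t(v-1)=u-\tau-1.
\end{equation*}
We regard $u$ as a function of $\tau$, and $v,w$ as functions of $t$. Then $uh$ is the unnormalized Ricci flow. Since $Rv=-1-\triangle\log v$,
\begin{equation}\label{eqn_uw}
\pfrac{u}{\tau}=\triangle\log u+1,\qquad
\pfrac{w}{t}=\triangle(e^t\log v)=\operatorname{div}(v^{-1}\nabla w).
\end{equation}
We rely on the following known results, stated in our normalization.

\begin{thm}\label{thm_known}
Let $(M,g_0)$ be of hyperbolic type.
\begin{enumerate}
\item[(a)] {\rm(Ahlfors \cite{Ahl}, Yau \cite{Yau}.)} A conformal metric with $R\le-1$ is at most $h$. A complete conformal metric with $R\ge-1$ is at least $h$.
\item[(b)] {\rm(\cite[Theorems 1.3, 1.8]{GT}, \cite[Theorem 1.2, Remark 1.3]{Top}.)} There is a unique solution $g(t)$, $t\ge0$, that is complete for $t>0$. Any conformal solution lying below it at one time lies below it afterwards. If $g_0$ is complete with bounded curvature, $g(t)$ extends Shi's bounded curvature solution \cite{Shi}.
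\item[(c)] {\rm(Chen \cite{Chen}; \cite[Lemma 2.1]{GT}.)} For $\tau>0$, the scalar curvature of $uh$ is at least $-1/\tau$, and $u\ge\tau$.
\item[(d)] {\rm(\cite[Theorem 1.3]{TY}, applied on $D_\rho$ with $\alpha=0$.)} For $\delta>0$ there is $C_\delta$, depending only on $\delta$, such that
\begin{equation*}
u(x,\tau)\le\rho^{-2}\bigl(\tau+C_\delta A(x,\rho)\bigr)\quad\text{whenever}\quad 4\pi\tau\ge(1+\delta)A(x,\rho).
\end{equation*}
\end{enumerate}
\end{thm}

The ``if'' statements in Theorem \ref{thm_main} follow quickly from (d). The constant $4\pi$ is familiar from V\'azquez's work on point masses \cite{Vaz}, and an example in \cite{TY} shows that it is optimal in (d). What is new in Theorem \ref{thm_main}, to our knowledge, is that the converses hold for every initial metric, including at the critical time, together with the expansion in (3). The converse in (1) has to recover areas of large disks from the metric at a single point. We do this by comparing Green's functions. For the converse in (2) we use a potential of the kind employed for upper bounds in \cite{GZ,TY}. Solving a Poisson equation for the curvature by means of the Green's function, as we do for Theorem \ref{thm_integral}, follows \cite{Yin}.

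Section \ref{S_Green} contains the Green's function comparison and a bound for the heat semigroup. Section \ref{S_Poisson} estimates areas, first at $t=0$ and then along the flow. The results above are proved in Section \ref{S_Proof}.

\section{Estimates of Green's function and the heat semigroup}\label{S_Green}

This section takes place on $(\D,h)$. Let $V(r)$ be the area of a ball of radius $r$. We first show that near equality in Yau's Schwarz lemma at one point controls the area of a large disk.

\begin{thm}\label{thm_Green}
For $r,\delta>0$ there is $\eps>0$ with the following property. If $\bar g=\bar vh$ is a complete metric on $\D$ with $R\ge-1$ and $\log\bar v(0)<\eps$, then
\begin{equation*}
0\le\int_{B(0,r)}(\bar v-1)\,dV\le V(r+3\delta)-V(r).
\end{equation*}
\end{thm}

\begin{rem}
No upper curvature bound is assumed, so the proof must exclude regions of large area attached by thin necks. For related rigidity results under the opposite curvature inequality, see Bracci, Kraus and Roth \cite{BKR}.
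\end{rem}

\begin{proof}
Let $\bar d$ be the distance of $\bar g$. By Theorem \ref{thm_known}(a), $\bar v\ge1$ and $\bar d\ge d$. The function $\Gamma(s)=-\log\tanh(s/\sqrt8)$ decreases to $0$, and $\Gamma(d(0,z))=-\log|z|$ is harmonic away from $0$. By Laplacian comparison for $\bar g$, the function $\Gamma(\bar d(y,\cdot))$ is subharmonic on $\D\setminus\set y$ for each $y$. Recall that subharmonicity is conformally invariant. Hence
\begin{equation*}
q(z)=\Gamma(d(0,z))-\Gamma(\bar d(0,z))\ge0
\end{equation*}
is superharmonic away from $0$. As $z\to0$ we have $\bar d(0,z)\sim\sqrt{8\bar v(0)}\,|z|$. So $q$ extends to a continuous superharmonic function on $\D$ with $q(0)=\frac12\log\bar v(0)$.

Suppose $B(0,r)\not\subset B_{\bar g}(0,r+3\delta)$. By connectedness there is $y\in B(0,r)$ with $\bar d(0,y)=r+3\delta$. On the compact set $K=\set{\bar d(y,\cdot)\le\delta}$ we have $d(0,\cdot)\le r+\delta$ and $\bar d(0,\cdot)\ge r+2\delta$. Thus
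\begin{equation*}
q\ge c:=\Gamma(r+\delta)-\Gamma(r+2\delta)>0\quad\text{on }K.
\end{equation*}
The function $c\,\Gamma(\bar d(y,\cdot))/\Gamma(\delta)$ is subharmonic outside $K$ and equals $c$ on $\partial K$. It tends to $0$ at $\partial\D$, because $\bar g$ is complete. By the maximum principle it is at most $q$ outside $K$. Evaluating at $0$ gives
\begin{equation*}
\log\bar v(0)\ge 2c\,\Gamma(r+3\delta)/\Gamma(\delta).
\end{equation*}
Take $\eps$ to be the right side. Then $\log\bar v(0)<\eps$ forces $B(0,r)\subset B_{\bar g}(0,r+3\delta)$, and Bishop's volume comparison finishes the proof.
\end{proof}

For a function $f$ on a surface of hyperbolic type, set
\begin{equation*}
\norm f_*=\sup_x\int_{D_{1/2}}\abs{f\circ\pi_x}dV.
\end{equation*}
At a fixed positive time, the heat kernel of $(\D,h)$ and its derivatives decay faster than any exponential of the distance. So $P_tf$ is defined when $\norm f_*<\infty$, and $\norm{P_1f}_{C^k}\le C_k\norm f_*$. For the same reason $P_t\triangle f=\triangle P_tf$ if $f$ is smooth and $\norm f_*+\norm{\triangle f}_*<\infty$.

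\begin{lem}\label{lem_heat}
If $f$ and all its derivatives are bounded, then
\begin{equation*}
\norm{\triangle P_tf}_{C^k}\le C_k(1+t)^{-1/2}\norm f_{C^{2k+2}}\qquad(t\ge0).
\end{equation*}
If only $\norm f_*<\infty$, then $\norm{\triangle P_tf}_{C^k}\le C_kt^{-1/2}\norm f_*$ for $t\ge1$.
\end{lem}

\begin{proof}
We use the semigroup interpolation method of Bakry and \'Emery; see \cite{BGL}. Interior elliptic estimates give
\begin{equation}\label{eqn_elliptic}
\norm F_{C^k}\le C_k\sum_{j=0}^k\norm{\triangle^jF}_\infty
\end{equation}
for smooth $F$. In particular all derivatives of $f_s=P_sf$ are bounded. Put $Q(s)=P_{t-s}\bigl(\abs{\nabla f_s}^2+\frac12f_s^2\bigr)$. Since $\mathrm{Ric}=-\frac12h$, the gradient terms cancel in Bochner's formula, and
\begin{equation*}
Q'(s)=-2P_{t-s}\abs{\nabla^2f_s}^2\le-P_{t-s}\bigl((\triangle f_s)^2\bigr)\le-(\triangle P_tf)^2.
\end{equation*}
The last step is Jensen's inequality. Integrating over $[0,t]$ gives $t(\triangle P_tf)^2\le Q(0)\le\norm f_{C^1}^2$. We also have $\abs{\triangle P_tf}\le\norm{\triangle f}_\infty$. Apply these two bounds to $\triangle^jf$ for $j\le k$ and use (\ref{eqn_elliptic}). This proves the first statement. The second follows by applying the first to $P_1f$.
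\end{proof}

\section{Poisson equations and estimates of area}\label{S_Poisson}

We begin at $t=0$, where a Poisson equation turns the Schwarz lemmas into integral inequalities. As usual, $a_\pm=\max\set{\pm a,0}$.

\begin{thm}\label{thm_Poisson}
If $(M,g_0)$ is nonparabolic, then
\begin{equation*}
\int_M(v_0-1)_+dV\le\int_M(R_0+1)_+dV_0.
\end{equation*}
If $g_0$ is also complete, the same inequality holds for the negative parts.
\end{thm}

\begin{proof}
Let $\phi=\log v_0$ and $f=(R_0+1)v_0=v_0-1-\triangle\phi$. Then $f_\pm dV=(R_0+1)_\pm dV_0$. Fix a sign and assume $f_\pm\in L^1$. Given $\eps>0$, choose a smooth $F\ge f_\pm$ with $\int F\,dV\le\int f_\pm dV+\eps$.

Let $G$ be the minimal positive Green's function, and also the integral operator it defines. The function $G(x,\cdot)$ is locally integrable and is bounded outside a neighborhood of $x$. So $p=GF$ is a finite, smooth, nonnegative solution of $\triangle p=-F$.

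Let $v'=e^{\mp p}v_0$. The scalar curvature $R'$ of $v'h$ satisfies
\begin{equation*}
R'v'=f\mp F-v_0.
\end{equation*}
For the upper sign this gives $R'v'\le-v_0\le-v'$. For the lower sign it gives $R'v'\ge-v_0\ge-v'$, and $v'h\ge g_0$ is complete. In either case Theorem \ref{thm_known}(a) shows $\phi_\pm\le p$.

By Kato's inequality, $\triangle\phi_\pm\ge(v_0-1)_\pm-F$ in the sense of distributions. Hence $q=p-\phi_\pm$ satisfies $0\le q\le p$ and $-\triangle q\ge(v_0-1)_\pm$. The maximum principle on an exhaustion of $M$ yields
\begin{equation*}
G\bigl[(v_0-1)_\pm\bigr]\le q\le GF.
\end{equation*}
Let $K$ be a compact domain with smooth boundary and $\nu$ its equilibrium measure, so that $G\nu\le1$ on $M$ and $G\nu=1$ on $K$. Integrating against $\nu$ and using the symmetry of $G$, we get $\int_K(v_0-1)_\pm dV\le\int_MF\,dV$. Now let $K$ exhaust $M$ and $\eps\to0$.
\end{proof}

We turn to $t>0$. The next lemma carries area bounds backward in time. It is a variant of the weighted area estimates in \cite{Top}.

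\begin{lem}\label{lem_area}
Fix $\sigma\in(0,1)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $(D_\sigma,h)$, with eigenvalue $\mu$ and $\int\varphi\,dV=1$. For $x\in M$ let
\begin{equation*}
y(\tau)=\int_{D_\sigma}(u\circ\pi_x-\tau)\,\varphi\,dV.
\end{equation*}
Then $\tau^\mu y$ and $\sqrt y+\mu\sqrt\tau$ are nondecreasing. In particular, if $u(\cdot,T)$ is bounded, then $\sup_{0\le\tau\le T}\norm{u(\cdot,\tau)}_*<\infty$.
\end{lem}

\begin{proof}
We have $\log(u/\tau)\ge0$, and the outward normal derivative of $\varphi$ is nonpositive. By (\ref{eqn_uw}), Green's formula and Jensen's inequality,
\begin{equation*}
y'=\int_{D_\sigma}\varphi\,\triangle\log\frac u\tau\,dV\ge-\mu\int_{D_\sigma}\varphi\log\frac u\tau\,dV\ge-\mu\log\Bigl(1+\frac y\tau\Bigr).
\end{equation*}
Since $\log(1+s)\le s$, the function $\tau^\mu y$ is nondecreasing. As $y(0)>0$, it follows that $y>0$. The inequality $\log(1+s)\le\sqrt s$ then gives the second monotonicity. For the last statement, use the second monotonicity with $\sigma=3/4$.
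\end{proof}

\begin{lem}\label{lem_L1}
For all $t\ge0$, $\norm{w(t)}_{L^1}\le\norm{w(0)}_{L^1}$.
\end{lem}

\begin{proof}
Suppose first that $v_0$ is bounded. Then $w$ is bounded, by Theorem \ref{thm_known}(c) and comparison with the complete solution $u=\tau+C$. The functions $w$ and $\log v$ have the same sign. So (\ref{eqn_uw}) and Kato's inequality give, in the sense of distributions,
\begin{equation*}
\abs{w(t)}-\abs{w(0)}\le\triangle Z,\qquad Z=\int_0^te^s\abs{\log v(s)}ds.
\end{equation*}
The function $\log v/(v-1)$ decreases in $v$, and $v(s)\ge1-e^{-s}$. Hence
\begin{equation*}
0\le Z\le\int_0^ta(s)\abs{w(s)}ds,\qquad a(s)=-e^s\log(1-e^{-s}).
\end{equation*}
Since $a$ is integrable on $[0,t]$, $Z$ is bounded.

Let $J=\eps(\eps-\triangle)^{-1}=\int_0^\infty\eps e^{-\eps s}P_s\,ds$. The surface $(M,h)$ is stochastically complete. So $J$ preserves the integrals of nonnegative functions, and the maximum principle for $\eps-\triangle$ holds for bounded functions. From $(\eps-\triangle)Z\le\eps Z+\abs{w(0)}-\abs{w(t)}$ we therefore get
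\begin{equation*}
0\le\eps Z\le J\bigl(\eps Z+\abs{w(0)}-\abs{w(t)}\bigr).
\end{equation*}
Thus $J\abs{w(t)}\le J\abs{w(0)}+\eps\int_0^ta(s)J\abs{w(s)}ds$. By Gronwall's inequality at each point,
\begin{equation*}
J\abs{w(t)}\le\exp\Bigl(\eps\int_0^ta\Bigr)J\abs{w(0)}.
\end{equation*}
Integrate over $M$ and let $\eps\to0$.

In general, take smooth bounded positive functions $v_0^j$ that increase to $v_0$ and equal $v_0$ on any given compact set for large $j$. By Theorem \ref{thm_known}(b), their flows $v^j$ increase with $j$ and lie between $v^1$ and $v$. By parabolic regularity they converge smoothly on compact subsets of $M\times[0,\infty)$. The limit has initial value $v_0$ and is complete for $t>0$, so it is $v$ by uniqueness. Fatou's lemma completes the proof.
\end{proof}

\section{Proofs of the theorems and the corollary}\label{S_Proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
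(1) Let $\tau_i=e^{t_i}-1$. Then $v(x_i,t_i)\to1$ is equivalent to $u(x_i,\tau_i)/\tau_i\to1$. If $A(x_i,\rho)/\tau_i\to0$ for every $\rho$, Theorem \ref{thm_known}(c),(d) give
\begin{equation*}
1\le\liminf\frac{u(x_i,\tau_i)}{\tau_i}\le\limsup\frac{u(x_i,\tau_i)}{\tau_i}\le\rho^{-2},
\end{equation*}
and we let $\rho\to1$.

Conversely, suppose $u(x_i,\tau_i)/\tau_i\to1$. Put $\bar v_i=u(\pi_{x_i}(\cdot),\tau_i)/\tau_i$. The metrics $\bar v_ih$ on $\D$ are complete with $R\ge-1$, and $\bar v_i(0)\to1$. By Theorem \ref{thm_Green}, $\bar v_i\to1$ in $L^1_{loc}(\D)$. Fix $\rho<\sigma<1$ and let $y_i$ be the function of Lemma \ref{lem_area} for the point $x_i$. Then $y_i(\tau_i)/\tau_i\to0$. For $\theta\in(0,1)$, use the second monotonicity on $[0,\theta\tau_i]$ and the first on $[\theta\tau_i,\tau_i]$. This gives
\begin{equation*}
\sqrt{y_i(0)/\tau_i}\le\theta^{-\mu/2}\sqrt{y_i(\tau_i)/\tau_i}+\mu\sqrt\theta.
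\end{equation*}
Letting $i\to\infty$ and then $\theta\to0$ shows $y_i(0)/\tau_i\to0$. Since $A(x_i,\rho)\le y_i(0)/\inf_{D_\rho}\varphi$, part (1) follows.

(2) Let $T=e^t-1$. Because $u\ge\tau$, we must show that $u(\cdot,T)$ is bounded exactly when $m<4\pi T$. If $m<4\pi T$, choose $\rho$ and $\delta$ with $(1+\delta)\sup_xA(x,\rho)\le4\pi T$ and apply Theorem \ref{thm_known}(d).

Suppose now that $u(\cdot,T)$ is bounded. Then $m<\infty$ by Lemma \ref{lem_area}. Fix $x\in M$ and $\rho<1/2$, and lift everything by $\pi_x$. The constants below do not depend on $x$ or $\rho$. The smooth function
\begin{equation*}
\Phi=\int_0^T\log\frac u\tau\,d\tau\ge0
\end{equation*}
satisfies $-\triangle\Phi=v_0+T-u(\cdot,T)\ge v_0-C$. Let $\bar\Phi(r)$ be its mean on the circle $|z|=r$. For $\rho\le r\le1/2$,
\begin{equation*}
-2\pi r\,\bar\Phi'(r)=-\int_{D_r}\triangle\Phi\,dV\ge A(x,\rho)-Cr^2.
\end{equation*}
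Since $\bar\Phi(1/2)\ge0$, integration gives
\begin{equation*}
\bar\Phi(r)\ge\frac{A(x,\rho)}{2\pi}\log\frac1{2r}-C.
\end{equation*}
On the other hand, Jensen's inequality in $\tau$ gives $e^{\Phi/T}\le eT^{-2}\int_0^Tu\,d\tau$. So $\int_{D_{1/2}}e^{\Phi/T}dV\le C$ by Lemma \ref{lem_area}. Applying Jensen's inequality on each circle, we conclude that
\begin{equation*}
\int_\rho^{1/2}(2r)^{-A(x,\rho)/(2\pi T)}\,r\,dr\le C.
\end{equation*}
As $\sup_xA(x,\rho)\ge m$, this remains true with $m$ in place of $A(x,\rho)$. Letting $\rho\to0$, we find that $r^{1-m/(2\pi T)}$ is integrable at $0$. Hence $m<4\pi T$.

(3) If $m=\infty$, then $v(\cdot,t)$ is unbounded for every $t$, by (2) for $t>0$ and trivially for $t=0$. So the convergence is not uniform. Moreover $R(\cdot,t)\le-\kappa<0$ is impossible, since it would give $\kappa g(t)\le h$ by Theorem \ref{thm_known}(a).

Let $m<\infty$. Choose $t_0$ with $4\pi(e^{t_0}-1)>m$ and any $t_1>t_0$. We work on the universal cover. By (2) and Theorem \ref{thm_known}(b),(c), we have $\tau\le u\le\tau+C$ for $t\ge t_0$. So $w$ is bounded and $v$ lies between positive constants for $t\ge t_0$. Apply interior H\"older and Schauder estimates on unit balls, first to
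\begin{equation*}
\pfrac vt=\operatorname{div}(v^{-1}\nabla v)+1-v
\end{equation*}
and then to the linear equation for $w$ in (\ref{eqn_uw}). We obtain
\begin{equation}\label{eqn_wk}
\norm{w(t)}_{C^k}\le C_k\qquad(t\ge t_1),
\end{equation}
which is the first estimate.

For the second, write the equation as
\begin{equation}\label{eqn_N}
\pfrac wt=\triangle w-\triangle N,\qquad N=e^t(v-1-\log v)=e^{-t}w^2\,b(v),
\end{equation}
where $b(v)=(v-1-\log v)/(v-1)^2$ is smooth on $(0,\infty)$. By (\ref{eqn_wk}), $\norm{N(t)}_{C^k}\le C_ke^{-t}$ for $t\ge t_1$. On the initial time interval, (\ref{eqn_uw}) gives
\begin{equation*}
w(t_1)-w(0)=\triangle\Psi,\qquad\Psi=\int_0^{t_1}e^s\log v(s)\,ds.
\end{equation*}
Since $\log(1-e^{-s})\le\log v(s)\le v(s)$, Lemma \ref{lem_area} shows that $\norm\Psi_*$ and $\norm{\triangle\Psi}_*$ are finite. Thus
\begin{equation*}
P_{t-t_1}w(t_1)=P_tw(0)+\triangle P_t\Psi-\int_{t-t_1}^t\triangle P_sw(t_1)\,ds.
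\end{equation*}
Duhamel's formula for the bounded solution $w$ on $[t_1,t]$ now gives
\begin{equation}\label{eqn_Duhamel}
w(t)-P_tw(0)=\triangle P_t\Psi-\int_{t-t_1}^t\triangle P_sw(t_1)\,ds-\int_{t_1}^t\triangle P_{t-s}N(s)\,ds.
\end{equation}
By Lemma \ref{lem_heat}, the first two terms are $O(t^{-1/2})$ in $C^k$. The third has norm at most $C_k\int_{t_1}^t(1+t-s)^{-1/2}e^{-s}ds=O(t^{-1/2})$. Multiplying by $e^{-t}$ proves the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\tilde\lambda>0$. Then the cover is noncompact and nonparabolic, so it is conformal to $\D$. For $\rho<1/2$, take the function equal to $1$ on $D_\rho$, to $0$ outside $D_{1/2}$, and harmonic in between. Its Dirichlet energy is conformally invariant and equals $2\pi/\log(1/(2\rho))$. Hence $\tilde\lambda A(x,\rho)\le2\pi/\log(1/(2\rho))$ for all $x$, and $m=0$.

If in addition $g_0$ is complete with bounded curvature, then the curvature is bounded on some interval $[0,t_1]$ by Theorem \ref{thm_known}(b). As $m=0$, the estimate (\ref{eqn_wk}) holds for this $t_1$. So the curvature is bounded for all time and the convergence is uniform.

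Conversely, a flow of bounded curvature stays quasi-isometric to $g_0$ at each finite time, and so its uniform limit is quasi-isometric to $g_0$. The cover is then quasi-isometric to the hyperbolic plane, and $\tilde\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_integral}]
In (1) and (2) we may assume that $M$ is orientable, by passing to a double cover.

(1) Theorem \ref{thm_Poisson}, applied to $\kappa g_0$, shows that $\psi=(\kappa v_0-1)_+$ is integrable. Let $r$ be the hyperbolic radius of $D_\rho$, and let $n(x,\rho)$ be the largest number of points of $D_\rho$ in one fiber of $\pi_x$. Then
\begin{equation}\label{eqn_A}
\kappa A(x,\rho)\le V(r)+n(x,\rho)\int_{B(x,r)}\psi\,dV.
\end{equation}

We claim that $n(x,\rho)\le C(\rho)/\iota(x)$. The number $n(x,\rho)$ is at most the number of deck transformations $\gamma$ with $d(0,\gamma0)<2r$. Let $\eps_0$ be a Margulis constant \cite[Chapter D]{BP} and put $S=\set{\gamma:d(0,\gamma0)<\eps_0}$. Covering $B(0,2r)$ by sets of diameter less than $\eps_0$ shows $n(x,\rho)\le C(\rho)\,\#S$. Either $S$ is trivial, or it lies in a cyclic group with a parabolic or hyperbolic generator $\beta$. The displacement formulas for these isometries give
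\begin{equation*}
\sinh\frac{d(0,\beta^k0)}{\sqrt8}\ge|k|\sinh\frac{d(0,\beta0)}{\sqrt8}\ge\frac{|k|\,\iota(x)}{\sqrt2}.
\end{equation*}
So $\#S\le C/\iota(x)$, which proves the claim.

Let $t_i\to\infty$ and $\iota(x_i)\ge e^{-t_i}$. By (\ref{eqn_A}),
\begin{equation*}
\kappa e^{-t_i}A(x_i,\rho)\le e^{-t_i}V(r)+C(\rho)\,\frac{e^{-t_i}}{\iota(x_i)}\int_{B(x_i,r)}\psi\,dV.
\end{equation*}
The fraction and the integral are both bounded. The fraction tends to zero along subsequences that stay in a compact set, and the integral does so along subsequences that leave every compact set. Thus Theorem \ref{thm_main}(1) gives $v(x_i,t_i)\to1$, which is the first assertion.

If $\inf\iota>0$, then $n(\cdot,\rho)\equiv1$ for small $\rho$. So $m=0$ by (\ref{eqn_A}) and absolute continuity of the integral.

If $\inf\iota=0$, then $(M,h)$ has a cusp or arbitrarily short closed geodesics. The cusp or the collars contain annuli $\Sigma_j$, conformal to $(\Real/\mathbb Z)\times(0,1)$, with noncontractible cores and with $h$-area tending to zero. Their $g_0$-areas are at most $\kappa^{-1}\int_{\Sigma_j}(1+\psi)dV$, which also tends to zero. By the Cauchy--Schwarz inequality, some circle $(\Real/\mathbb Z)\times\set s$ in $\Sigma_j$ has $g_0$-length at most the square root of the $g_0$-area. Hence $g_0$ has arbitrarily short noncontractible loops. This proves the last assertion.

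(2) Theorem \ref{thm_Poisson} and Lemma \ref{lem_L1} give $\norm{w(t)}_{L^1}\le E$, which is the $L^1$ estimate. Let $\inf\iota>0$. Then $m=0$ by (1), so (\ref{eqn_wk}) holds with $t_1=1$. In particular $\norm{w(t)}_{L^2}\le C$ and $v^{-1}\ge1-Ce^{-t}$ for $t\ge1$. For a compactly supported Lipschitz function $\eta$, equation (\ref{eqn_uw}) gives
\begin{align*}
\frac d{dt}\int_M\eta^2w^2dV&=-2\int_Mv^{-1}\bigl(\abs{\nabla(\eta w)}^2-w^2\abs{\nabla\eta}^2\bigr)dV\\
&\le-2\lambda(1-Ce^{-t})\int_M\eta^2w^2dV+C\norm{\nabla\eta}_\infty^2.
\end{align*}
Integrate this inequality from time $1$, and then let $\eta$ increase to $1$ with $\norm{\nabla\eta}_\infty\to0$. We get $\norm{w(t)}_{L^2}\le Ce^{-\lambda t}$. Interior estimates for the linear equation for $w$, on embedded balls of a fixed radius, give
\begin{equation*}
\norm{w(t)}_{C^k}\le C_k\sup_{t-1\le s\le t}\norm{w(s)}_{L^2}\le C_ke^{-\lambda t}\qquad(t\ge2).
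\end{equation*}

(3) Suppose $\iota(x)<1$, and let $\gamma$ be a deck transformation of $\pi_x$ that moves $0$ by $2\iota(x)$. For $z\in B(0,L)$, the points $\gamma^kz$ with $|k|\le1/\iota(x)$ are distinct and lie in $B(0,L+2)$. So $B(x,L)$ has area at most $\iota(x)V(L+2)$. Since $\inf\iota=0$, we can choose points $x_j$, $j\ge1$, such that the balls $B_j=B(x_j,j+1)$ are disjoint and have area at most $e^{-2j}$.

The function $\xi=\sum_j(j-d(x_j,\cdot))_+$ is $1$-Lipschitz. Average its lift against a smooth radial probability kernel supported in the unit ball. The result descends to a smooth function $\xi'$ on $M$ with $\abs{\xi'-\xi}\le1$ and $\abs{\triangle\xi'}\le C_0$, for some $C_0\ge1$. It vanishes outside $\bigcup B_j$, and $0\le\xi'\le j$ on $B_j$.

Let $\phi=\xi'/(2C_0)$ and take $g_0=e^\phi h$. This metric is complete, and $R_0=-e^{-\phi}(1+\triangle\phi)$ lies in $[-\frac32,0)$. Also
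\begin{equation*}
\int_M\abs{R_0+1}dV_0=\int_M\abs{e^\phi-1-\triangle\phi}dV\le\sum_je^je^{-2j}<\infty.
\end{equation*}
Finally, $\phi$ is Lipschitz and $\phi(x_j)\to\infty$. So $A(x_j,1/2)\to\infty$ and $m=\infty$.
\end{proof}

\begin{rem}\label{rem_sharp}
The three $C^k$ rates cannot be improved, even for $k=0$.

(i) For $g_0=2h$ the solution is $v=1+e^{-t}$.

(ii) Let $v_0-1$ be nonnegative, nonzero and compactly supported. Then $0\le e^t\log v\le w$. Let $\varphi>0$ be the first Dirichlet eigenfunction of a smooth relatively compact domain $\Omega\subset M$, with eigenvalue $\lambda(\Omega)$. As in Lemma \ref{lem_area},
\begin{equation*}
\frac d{dt}\int_\Omega w\varphi\,dV\ge-\lambda(\Omega)\int_\Omega w\varphi\,dV.
\end{equation*}
Since $\lambda(\Omega)\to\lambda$ as $\Omega$ exhausts $M$, the exponent $1+\lambda$ in Theorem \ref{thm_integral} is optimal on every surface to which it applies.

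(iii) Write the hyperbolic plane as $h=ds^2+e^{2cs}d\theta^2$ on $\Real^2$, with $c=1/\sqrt2$. Let $v_0=v_0(s)$ be nondecreasing, equal to $1$ for $s\le0$ and to $2$ for $s\ge1$. Then (\ref{eqn_wk}) and (\ref{eqn_Duhamel}) hold with $t_1=0$, and $v$ does not depend on $\theta$, by uniqueness. Translations in $s$ are induced by isometries. So compactness and uniqueness show that $v\to1$ as $s\to-\infty$ and $v\to1+e^{-t}$ as $s\to+\infty$. Thus the function $N(t)$ in (\ref{eqn_N}) has limits $0$ and $N_+(t)>0$ at the two ends.

On functions of $s$ we have $\triangle=\partial_s^2+c\,\partial_s$, so $P_t$ is Gaussian convolution followed by a shift by $ct$. For each fixed $t'$ it follows that
\begin{equation*}
\sqrt t\,\bigl(\triangle P_{t-t'}N(t')\bigr)\big|_{s=-ct}\to\frac{c\,N_+(t')}{\sqrt{4\pi}}\qquad(t\to\infty).
\end{equation*}
By Lemma \ref{lem_heat}, the left side is bounded by $C(1+t')^{1/2}e^{-t'}$. Dominated convergence in (\ref{eqn_Duhamel}) gives
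\begin{equation*}
\sqrt t\,\bigl(w(t)-P_tw(0)\bigr)\big|_{s=-ct}\to-\frac c{\sqrt{4\pi}}\int_0^\infty N_+(t')\,dt'\ne0.
\end{equation*}
Hence the factor $t^{-1/2}$ in Theorem \ref{thm_main} is optimal.
\end{rem}

\end{document}
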